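\documentclass[onecolumn,notitlepage,amsmath,amssymb,pra,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Sharp bounds and faithfulness for correlations relative to local channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skew-information correlations relative to a local channel are known to be non-negative and to vanish on product states. We prove a quantitative converse for arbitrary channels. It is governed by one number $\gamma$, the least symmetrized transition probability of the channel between orthogonal pure states. For every order $\alpha\in(0,1)$, the modified Wigner-Yanase-Dyson correlations are at least $c_\alpha\gamma$ times the squared trace distance to the product states, where $c_\alpha>0$ depends only on $\alpha$. The constant $c_{1/2}=2$ is optimal for every channel with $\gamma>0$. At $\alpha=1/2$ we also represent the correlations exactly as a positive combination of transition probabilities, which yields the optimal comparison between any two channels. The correlations vanish only on product states if and only if $\gamma>0$, and the same criterion holds for every metric-adjusted skew information. In dimension $d$, the least number of Kraus operators that meets this criterion is $\max\{2,d-1\}$, and two von Neumann measurements are enough.
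\end{abstract}

\maketitle

\section{Introduction}

Correlations between quantum systems are a resource for communication, computation and metrology. A quantifier of total correlations should be \emph{faithful}: it should vanish only on product states. It should also be stable, so that a small value certifies that the state is nearly a product. For the mutual information, both properties follow from Pinsker's inequality.

A family of quantifiers that require no optimization comes from the Wigner-Yanase (WY) skew information \cite{WY} and its monotonicity under partial trace \cite{Lieb}. Luo, Fu and Oh \cite{LFO} summed the difference between global and local skew information over a basis of local observables. Li, Luo and Sun \cite{LLS} replaced that basis by the Kraus operators of a local channel. Ren, Luo and Li \cite{Ren} extended the construction to Hansen's metric-adjusted skew information \cite{Hansen}. Xu \emph{et al.} \cite{Xu} defined a quantifier $D^T_\alpha$ from the modified Wigner-Yanase-Dyson (MWYD) skew information. Their main theorem says that it is non-negative, zero on product states, unitarily covariant, and contractive under channels on the other party. More recently, Ma, Zhang and Xu \cite{Ma} showed that averaging over mutually unbiased bases, all bases or all unitaries leads to the same quantity.

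In this literature, product states are characterized through particular constructions, such as twirling or maximizing over all measurements \cite{LFO,LLS,Ren,Xu}. To our knowledge, it has not been determined which channels give a faithful quantifier, or how close to a product a state with small correlations must be. On the mathematical side, equality conditions for Lieb's monotonicity with a given operator were obtained by Jen\v{c}ov\'a and Ruskai \cite{JR} and by Hiai \cite{HiaiEq}. Carlen and Vershynina \cite{CV} and Vershynina \cite{Ver} obtained remainder terms in this setting. These involve a fourth or higher power of a recovery error, with constants that depend on the spectrum of the state.

In this paper we answer both questions. We strengthen the non-negativity of Ref.~\cite{Xu} to a quadratic lower bound whose constant is independent of the state and has the optimal dependence on the channel. For the WY case we find the best constant exactly. We classify the faithful channels, and then apply the results to von Neumann measurements, unitary channels and the twirling channel.

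Our proofs build on several earlier ideas. We use Epstein's method of Pick functions \cite{Epstein}, with which Hiai \cite{HiaiPos} proved Lieb-type concavity for positive maps. Here we compute the representing measure explicitly and compare it with Frenkel's formula for the relative entropy \cite{Frenkel,HT}. To pass between different orders $\alpha$, we add Harnack's inequality to Lieb's interpolation argument \cite{Lieb}. Harmonic functions on a strip have also been used by Yang \cite{Yang} to study data processing of the relative entropy.

\section{Quantum correlations in terms of transition probabilities}

All systems are finite dimensional, with $d=d_A\geq2$ and $d_B\geq2$. Logarithms are natural. We write $\rho=\rho_{AB}$, and $\Phi(X)=\sum_iK_iXK_i^\dag$ denotes a channel on $A$. For $\alpha\in(0,1)$, the MWYD correlations of Ref.~\cite{Xu} are
\begin{equation}\label{DT}
D^T_\alpha(\rho|\Phi)=\tr\rho_A^\alpha\,\Phi(\rho_A^{1-\alpha})-\tr\rho^\alpha(\Phi\otimes\mathcal I_B)(\rho^{1-\alpha}).
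\end{equation}
This expression is linear in $\Phi$, and we use it for all Hermiticity-preserving linear maps. The Wigner-Yanase-Dyson correlations of Ref.~\cite{Ren} are $D_\alpha=\frac12(D^T_\alpha+D^T_{1-\alpha})$. At $\alpha=\frac12$ both equal the WY correlations $D_{1/2}$ of Ref.~\cite{LLS}. The map $X\mapsto(\tr X)\id$ then gives the measure of Ref.~\cite{LFO},
\begin{equation}\label{F}
F(\rho)=(\tr\sqrt{\rho_A})^2-\tr\big[(\tr_A\sqrt\rho)^2\big].
\end{equation}

We note that the single-system quantity $T_\alpha(\sigma,\Phi)=1-\tr\sigma^\alpha\Phi(\sigma^{1-\alpha})$ can be negative for non-unital channels, contrary to Theorem 1(i) of Ref.~\cite{Xu}. For $\Phi(X)=(\tr X)\proj0$ and $\sigma=\mathrm{diag}(\frac9{10},\frac1{10})$ one finds $T_{1/2}=-\frac15$. This does not affect the properties of the difference (\ref{DT}) proved there.

\begin{definition}
For orthonormal vectors $u,v\in H_A$, the symmetrized transition probability of $\Phi$ is
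\begin{equation}
\tau_\Phi(u,v)=\tfrac12\big[\langle u|\Phi(\proj v)|u\rangle+\langle v|\Phi(\proj u)|v\rangle\big].
\end{equation}
Its minimum and maximum over all orthonormal pairs are denoted by $\gamma(\Phi)$ and $\Gamma(\Phi)$.
\end{definition}

The WY correlations of any state, entangled or not, depend on the channel only through these probabilities.

\begin{theorem}\label{rep}
For every state $\rho$ there are finitely many orthonormal pairs $(u_k,v_k)$ in $H_A$ and weights $w_k\geq0$, with $\sum_kw_k=F(\rho)$, such that
\begin{equation}\label{mix}
D_{1/2}(\rho|\Phi)=\sum_kw_k\,\tau_\Phi(u_k,v_k)
\end{equation}
for all Hermiticity-preserving maps $\Phi$ simultaneously. This has the following consequences.

(i) (Sharp two-sided bound) For every channel,
\begin{equation}\label{sandwich}
\gamma(\Phi)F(\rho)\leq D_{1/2}(\rho|\Phi)\leq\Gamma(\Phi)F(\rho),
\end{equation}
and each bound is attained by a state with $F(\rho)=1$.

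(ii) (Comparison of channels) For channels $\Phi,\Psi$ and $c\geq0$, the inequality $D_{1/2}(\rho|\Phi)\geq c\,D_{1/2}(\rho|\Psi)$ holds for all $\rho$ if and only if $\tau_\Phi\geq c\,\tau_\Psi$ on all orthonormal pairs.

(iii) (Positive maps) $D_{1/2}(\rho|\Phi)\geq0$ for every positive map $\Phi$, whether or not it is completely positive.
\end{theorem}

The proof is in Appendix A. We next compare the correlations with two standard quantities that do not refer to a channel.

\begin{definition}
The trace distance of $\rho$ from the product states and the Henderson-Vedral classical correlations \cite{HV} are
\begin{equation}
\varepsilon(\rho)=\min_{\sigma_A,\sigma_B}\tfrac12\|\rho-\sigma_A\otimes\sigma_B\|_1,\qquad
J(\rho)=\sup\sum_mq_mS(\rho_m\|\rho_A).
\end{equation}
Here $S$ is the relative entropy, and the supremum is over measurements on $B$ with outcome probabilities $q_m$ and conditional states $\rho_m$ on $A$.
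\end{definition}

Put $\kappa_\alpha=\tan\big(\frac\pi2\min\{\alpha,1-\alpha\}\big)$. The following theorem, proved in Appendix B, is our main result.

\begin{theorem}\label{main}
For every channel $\Phi$, every state $\rho$ and every $\alpha\in(0,1)$, the following statements hold.

(i) (Stability)
\begin{equation}\label{pinsker}
D^T_\alpha(\rho|\Phi)\geq c_\alpha\,\gamma(\Phi)\,\varepsilon(\rho)^2,
\end{equation}
where $c_{1/2}=2$, and $c_\alpha=\kappa_\alpha^2\sin(\pi\alpha)/\pi$ for $\alpha\neq\frac12$.

(ii) (Entropic bound)
\begin{equation}\label{entropic}
D^T_\alpha(\rho|\Phi)\geq\frac{2\sin(\pi\alpha)}{\pi}\,\gamma(\Phi)\,J(\rho).
\end{equation}

(iii) (Symmetric version)
\begin{equation}\label{sym}
D_\alpha(\rho|\Phi)\geq\sin(\pi\alpha)\,\gamma(\Phi)F(\rho)\geq2\sin(\pi\alpha)\,\gamma(\Phi)\,\varepsilon(\rho)^2.
\end{equation}

(iv) (Optimality) There are non-product states $\rho_t$ with $D^T_\alpha(\rho_t|\Phi)=D_\alpha(\rho_t|\Phi)$ such that, as $t\to0$,
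\begin{equation}
\frac{D^T_\alpha(\rho_t|\Phi)}{\varepsilon(\rho_t)^2}\to8\alpha(1-\alpha)\gamma(\Phi),\qquad
\frac{D^T_\alpha(\rho_t|\Phi)}{J(\rho_t)}\to4\alpha(1-\alpha)\gamma(\Phi).
\end{equation}
\end{theorem}

Thus, for each individual channel, the best coefficient of $\varepsilon^2$ at $\alpha=\frac12$ is exactly $2\gamma(\Phi)$. For other orders it equals $\gamma(\Phi)$ up to factors that depend only on $\alpha$. Since $\sin(\pi\alpha)\geq\pi\alpha(1-\alpha)$, the coefficient in (\ref{entropic}) is within a factor $2$ of the optimum, and the last coefficient in (\ref{sym}) is within a factor $4/\pi$. The dimension $d$ enters only through $\gamma(\Phi)$. Neither $d_B$ nor the spectrum of $\rho$ enters the constants.

The resulting criterion for faithfulness extends to all the measures of Ref.~\cite{Ren}, including the one based on quantum Fisher information. Let $f$ be operator monotone with $f(1)=1$, $f(t)=tf(1/t)$ and $f(0)>0$. Let $m_f(x,y)=yf(x/y)$, extended continuously to $x,y\geq0$. For $\sigma=\sum_jp_j\proj j$, set
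\begin{equation}
I^f(\sigma,K)=\frac{f(0)}2\sum_{p_j\neq p_k}\frac{(p_j-p_k)^2}{m_f(p_j,p_k)}|\langle j|K|k\rangle|^2,\qquad
D^f(\rho|\Phi)=\sum_i\big[I^f(\rho,K_i\otimes\id)-I^f(\rho_A,K_i)\big].
\end{equation}

\begin{theorem}\label{faith}
Fix any $\alpha\in(0,1)$ and any such $f$. For a channel $\Phi$ the following are equivalent:

(a) $\gamma(\Phi)>0$;

(b) no orthonormal pair satisfies $\langle u|K_i|v\rangle=\langle v|K_i|u\rangle=0$ for all $i$;

(c) $D^T_\alpha(\rho|\Phi)=0$ only for product states;

(d) $D^f(\rho|\Phi)=0$ only for product states.

\noindent The least number of Kraus operators of a channel with these properties is $\max\{2,d-1\}$.
\end{theorem}

The proof is in Appendix C. We call such channels faithful. Condition (b) says that $\mathrm{span}\{\id,K_i,K_i^\dag\}$ is a transitive space of operators \cite{Azoff,DMR}. This is stronger than irreducibility. For instance, the normalized spin-$j$ components with $j\geq1$ are Kraus operators that generate the full matrix algebra, but (b) fails for the highest and lowest weight vectors.

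\medskip
\noindent{\bf Example 1} Let a qubit channel act on Bloch vectors as $\mathbf n\mapsto M\mathbf n+\mathbf b$. An orthonormal pair has Bloch vectors $\pm\mathbf n$, so $\tau_\Phi=\frac12(1-\mathbf n\cdot M\mathbf n)$. Hence $\gamma=\frac12(1-\mu_{\max})$ and $\Gamma=\frac12(1-\mu_{\min})$, where $\mu_{\max}$ and $\mu_{\min}$ are the extreme eigenvalues of $\frac12(M+M^{\mathsf T})$.

The amplitude damping channel with parameter $p$ has $M=\mathrm{diag}(\sqrt{1-p},\sqrt{1-p},1-p)$. It is therefore faithful for every $p>0$, and every state obeys the sharp bounds
\begin{equation}\label{AD}
\frac{1-\sqrt{1-p}}2\,F(\rho)\leq D_{1/2}(\rho|\Phi_{AD})\leq\frac p2\,F(\rho).
\end{equation}
The state $(|00\rangle+|01\rangle-|10\rangle)/\sqrt3$ considered in Ref.~\cite{Xu} has $F=\frac89$. With $q=\sqrt{1-p}$, Eq.~(\ref{DT}) gives $D_{1/2}=(1-q)(20+6q)/45$ for this state. The two bounds in (\ref{AD}) are $20(1-q)/45$ and $(1-q)(20+20q)/45$.

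\section{APPLICATIONS}

We now specialize to the three families of channels treated in Ref.~\cite{Xu}. The corollaries are proved in Appendix D.

\subsection{Correlations relative to von Neumann measurements}

A single von Neumann measurement $\Pi$ is never faithful, because $\tau_\Pi$ vanishes on any two of its basis vectors. The averages in Ref.~\cite{Ma} use $d+1$ mutually unbiased bases or all bases. For faithfulness, two bases suffice in every dimension.

\begin{corollary}\label{vN}
(i) (Two measurements) Let $\Pi,\Pi'$ measure bases $\{e_j\},\{e'_k\}$ such that all minors of the matrix $(\langle e'_k|e_j\rangle)$ are nonzero. This holds for Haar-almost every pair of bases. Then $\rho$ is a product state if and only if $D^T_\alpha(\rho|\Pi)=D^T_\alpha(\rho|\Pi')=0$.

(ii) (Maximal coherence difference) The quantity $\widehat{D^T_\alpha}(\rho)=\max_\Pi D^T_\alpha(\rho|\Pi)$ satisfies
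\begin{equation}
\widehat{D^T_\alpha}(\rho)\geq\frac{2\sin(\pi\alpha)}{d+1}\,\varepsilon(\rho)^2,\qquad
\frac{F(\rho)}{d+1}\leq\widehat{D^T_{1/2}}(\rho)\leq\frac{F(\rho)}2.
\end{equation}
\end{corollary}

Both parts strengthen the statement in Corollary 1(i) of Ref.~\cite{Xu} that $\widehat{D^T_\alpha}$ vanishes only on product states.

\subsection{Correlations relative to unitary channels}

For the maximum over unitary channels, $\widetilde{D^T_\alpha}(\rho)=\max_UD^T_\alpha(\rho|\mathcal U)$, Ref.~\cite{Xu} shows that product states give zero. The converse holds in a stable form.

\begin{corollary}\label{unit}
For every state,
\begin{equation}
\widetilde{D^T_\alpha}(\rho)\geq\frac{2\sin(\pi\alpha)}d\,\varepsilon(\rho)^2,\qquad
\frac{F(\rho)}d\leq\widetilde{D^T_{1/2}}(\rho)\leq F(\rho).
\end{equation}
\end{corollary}

\subsection{Correlations relative to the twirling channel}

The twirling channel $\mathcal T(X)=(\tr X)\id/d$ has $\tau_{\mathcal T}\equiv1/d$. Hence $D_{1/2}(\rho|\mathcal T)\geq2\varepsilon(\rho)^2/d$, with the best possible constant. We can also determine how much any other channel improves on it.

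\begin{corollary}\label{best}
The largest stability constant among all channels is
\begin{equation}
\max_\Phi\ \inf_{\varepsilon(\rho)>0}\frac{D_{1/2}(\rho|\Phi)}{\varepsilon(\rho)^2}=\frac{2d}{d^2-1}.
\end{equation}
It is attained by $\Phi_*(X)=[d(\tr X)\id-X]/(d^2-1)$.
\end{corollary}

\section{Conclusion}

We have shown that the least transition probability $\gamma(\Phi)$ governs the correlations relative to a local channel. Its positivity is equivalent to faithfulness, for the MWYD correlations of every order and for all metric-adjusted correlations. Its size determines how well the MWYD correlations control the distance to the product states and the classical correlations. In the WY case we have obtained an exact representation and the best constants for every channel.

For $\alpha\neq\frac12$ we have not found the best constant in (\ref{pinsker}). As $\alpha\to0$, our $c_\alpha$ is of order $\alpha^3$, while Theorem~\ref{main}(iv) allows order $\alpha$. Order $\alpha$ is achieved in (\ref{entropic}) and (\ref{sym}). Closing this gap, and extending the stability bound to quantum Fisher information, remain open.

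\section{APPENDIX}

Throughout, $a=\rho_A$ and $s=\sqrt a$. A Hermitian matrix is decomposed into positive and negative parts as $X=X_+-X_-$. We write $\langle X,Y\rangle=\tr X^\dag Y$, and $\|\cdot\|_2$ is the associated norm.

\subsection{Proof of Theorem 1}

For a Hermiticity-preserving map $\Phi$ and a Hermitian matrix $X$ on $A$, define the real number
\begin{equation}
W_\alpha(X)=\tr X_+^\alpha\Phi(X_-^{1-\alpha})+\tr X_-^\alpha\Phi(X_+^{1-\alpha}).
\end{equation}
Write $X_+=\sum_jx_j\proj{u_j}$ and $X_-=\sum_ky_k\proj{v_k}$ with $x_j,y_k>0$. Each pair $(u_j,v_k)$ is orthonormal, and
\begin{equation}\label{W}
W_\alpha(X)=\sum_{j,k}\big[x_j^\alpha y_k^{1-\alpha}\langle u_j|\Phi(\proj{v_k})|u_j\rangle+x_j^{1-\alpha}y_k^\alpha\langle v_k|\Phi(\proj{u_j})|v_k\rangle\big].
\end{equation}
In particular, $W_{1/2}(X)=2\sum_{j,k}\sqrt{x_jy_k}\,\tau_\Phi(u_j,v_k)$.

We first compute the correlations when the second system is classical.

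\begin{lemma}\label{integral}
Let $\omega=\sum_mR_m\otimes\proj m$ be a state with all $R_m>0$, and let $a=\sum_mR_m$. Then
\begin{equation}\label{int}
D^T_\alpha(\omega|\Phi)=\frac{\sin(\pi\alpha)}\pi\sum_m\int_0^\infty W_\alpha(R_m-ta)\frac{dt}t.
\end{equation}
\end{lemma}

\begin{proof}
For a matrix $Y$ with $Y+Y^\dag\geq0$ and $\beta\in(0,1)$, the principal power is
\[
Y^\beta=\frac{\sin(\pi\beta)}\pi\int_0^\infty t^{\beta-1}Y(Y+t)^{-1}dt .
\]
Since $\|Y(Y+t)^{-1}\|\leq\min\{1,\|Y\|/t\}$, this is continuous in $Y$ on that set. For $X$ with $(X-X^\dag)/2i\geq0$, put $X^\beta=e^{i\pi\beta/2}(-iX)^\beta$. This is the branch of the power with its cut along the negative imaginary axis. For Hermitian $X$ it equals $X_+^\beta+e^{i\pi\beta}X_-^\beta$.

Let $\ell(X)=\tr X^\alpha\Phi(X^{1-\alpha})$, fix $R>0$, and set $g(z)=\ell(R+za)$. Then $g$ is holomorphic for $\operatorname{Im}z>0$ and continuous for $\operatorname{Im}z\geq0$. For real $x$ and $X=R+xa$,
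\[
g(x)=\ell(X_+)-\ell(X_-)+e^{i\pi(1-\alpha)}\tr X_+^\alpha\Phi(X_-^{1-\alpha})+e^{i\pi\alpha}\tr X_-^\alpha\Phi(X_+^{1-\alpha}).
\]
Hence $\operatorname{Im}g(x)=\sin(\pi\alpha)W_\alpha(R+xa)$. This vanishes whenever $R+xa$ is definite, so it has compact support in $(-\infty,0)$.

The function $\ell$ is holomorphic near $a$. Its derivative $\ell'_a$ at $a$ is linear and is real on Hermitian matrices. For large $|z|$ in the closed upper half-plane,
\[
g(z)=z\,\ell(a+R/z)=z\,\ell(a)+\ell'_a(R)+O(1/|z|).
\]
It follows that
\[
g(z)-z\,\ell(a)-\ell'_a(R)=\frac1\pi\int_{-\infty}^0\frac{\operatorname{Im}g(x)}{x-z}\,dx\qquad(\operatorname{Im}z>0).
\]
Indeed, both sides are holomorphic, have the same imaginary part by Poisson's formula, and vanish at infinity. Letting $z\to0$ gives
\[
\ell'_a(R)-\ell(R)=\frac{\sin(\pi\alpha)}\pi\int_0^\infty W_\alpha(R-ta)\frac{dt}t .
\]
Now sum over $R=R_m$. By homogeneity, $\sum_m\ell'_a(R_m)=\ell'_a(a)=\ell(a)$. The left side therefore sums to $\ell(a)-\sum_m\ell(R_m)=D^T_\alpha(\omega|\Phi)$.
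\end{proof}

Next we reduce a general state to this case. Choose an orthonormal basis $\{G_m\}$ of Hermitian operators on $B$, and expand
\begin{equation}\label{expand}
\sqrt\rho=\sum_mE_m\otimes G_m .
\end{equation}
The $E_m$ are Hermitian and $\sum_mE_m^2=a$. Hence
\begin{equation}\label{omega}
\omega_\rho=\sum_m\sum_\pm(E_m)_\pm^2\otimes\proj{m,\pm}
\end{equation}
is a state with the same marginal $a$ on $A$. We have $\tr\sqrt\rho\,(\Phi\otimes\mathcal I_B)(\sqrt\rho)=\sum_m\tr E_m\Phi(E_m)$. Splitting each $E_m$ into its two parts gives
\begin{equation}\label{reduce}
D_{1/2}(\rho|\Phi)=D_{1/2}(\omega_\rho|\Phi)+\sum_m\big[\tr(E_m)_+\Phi((E_m)_-)+\tr(E_m)_-\Phi((E_m)_+)\big].
\end{equation}

We also need test states. For an orthonormal pair $(u,v)$ and $0<t\leq1$, let
\begin{equation}\label{test}
\rho_t=\tfrac12\big(\proj u\otimes\sigma_++\proj v\otimes\sigma_-\big),\qquad\sigma_\pm=\tfrac{1\pm t}2\proj0+\tfrac{1\mp t}2\proj1 .
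\end{equation}
These states are not products, and (\ref{DT}) gives
\begin{equation}\label{testD}
D^T_\alpha(\rho_t|\Phi)=\tau_\Phi(u,v)\Big[1-\tfrac12(1+t)^\alpha(1-t)^{1-\alpha}-\tfrac12(1-t)^\alpha(1+t)^{1-\alpha}\Big].
\end{equation}
In particular, $D^T_\alpha(\rho_1|\Phi)=\tau_\Phi(u,v)$ and $F(\rho_1)=1$.

\begin{proof}[Proof of Theorem \ref{rep}]
Consider the linear functionals $\Phi\mapsto\tau_\Phi(u,v)$ on the finite-dimensional real space of Hermiticity-preserving maps. They form a compact set, and each takes the value $1$ on the map $X\mapsto(\tr X)\id$. Their convex hull is thus compact and avoids $0$. Consequently the cone $\mathcal C$ of their finite non-negative combinations is closed.

By (\ref{W}) and Lemma~\ref{integral}, $D_{1/2}(\omega|\cdot)\in\mathcal C$ whenever all blocks $R_m$ are positive definite. By continuity this extends to semidefinite blocks, and so to $\omega_\rho$. The last sum in (\ref{reduce}) lies in $\mathcal C$ by the spectral decomposition of each $E_m$. This proves (\ref{mix}). Evaluating it on $X\mapsto(\tr X)\id$ gives $\sum_kw_k=F(\rho)$.

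The inequalities in (i), the sufficiency in (ii), and item (iii) follow from (\ref{mix}). The states $\rho_1$ give the attainment in (i) and the necessity in (ii).
\end{proof}

\subsection{Proof of Theorem 2}

\begin{lemma}\label{cq}
For a channel $\Phi$ and a state $\omega=\sum_mq_m\rho_m\otimes\proj m$ with marginal $a$ on $A$,
\[
D^T_\alpha(\omega|\Phi)\geq\frac{2\sin(\pi\alpha)}\pi\,\gamma(\Phi)\sum_mq_mS(\rho_m\|a).
\]
\end{lemma}

\begin{proof}
The sum on the right is the mutual information of $\omega$. Both sides are thus continuous, and we may assume $q_m\rho_m>0$ for all $m$.

In (\ref{W}), all transition probabilities are non-negative. Both coefficients are at least $\min\{x_j,y_k\}$, which is at least $x_jy_k/\max\{\tr X_+,\tr X_-\}$. Therefore
\[
W_\alpha(X)\geq2\gamma(\Phi)\min\{\tr X_+,\tr X_-\}.
\]
Frenkel's formula \cite{Frenkel}, in the form of Ref.~\cite{HT}, states that for density matrices $\sigma$ and $a$,
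\[
S(\sigma\|a)=\int_1^\infty\Big[\frac{\tr(\sigma-ta)_+}t+\frac{\tr(a-t\sigma)_+}{t^2}\Big]dt .
\]
Substitute $t\to1/t$ in the second term and use $\tr(\sigma-ta)=1-t$. This gives
\[
S(\sigma\|a)=\int_0^\infty\min\{\tr(\sigma-ta)_+,\tr(\sigma-ta)_-\}\frac{dt}t .
\]
The claim follows from (\ref{int}) with $R_m=q_m\rho_m$, after rescaling $t\to q_mt$ in the $m$th integral.
\end{proof}

To compare different orders, we work with one Kraus operator at a time. Writing $K$ also for $K\otimes\id$, put
\[
Q^\rho_\alpha(K)=\tr a^\alpha Ka^{1-\alpha}K^\dag-\tr\rho^\alpha K\rho^{1-\alpha}K^\dag ,
\]
so that $D^T_\alpha(\rho|\Phi)=\sum_iQ^\rho_\alpha(K_i)$.

\begin{lemma}\label{harnack}
If $a>0$ and $\theta=(2\alpha-1)/4$, then for every operator $K$ on $A$,
\[
\kappa_\alpha\,Q^\rho_{1/2}(a^\theta Ka^{-\theta})\leq Q^\rho_\alpha(K)\leq\kappa_\alpha^{-1}Q^\rho_{1/2}(a^\theta Ka^{-\theta}).
\]
\end{lemma}

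\begin{proof}
Mixing $\rho$ with $a\otimes\id/d_B$ leaves $a$ unchanged, so by continuity we may assume $\rho>0$. Let $M=a^{\alpha/2}Ka^{(1-\alpha)/2}$, and define
\[
K_z=a^{-z/2}Ma^{-(1-z)/2},\qquad L_z=a^{-(1-z)/2}M^\dag a^{-z/2},\qquad\phi(z)=\tr\rho^zK_z\rho^{1-z}L_z .
\]
The function $\phi$ is entire, and bounded on the strip $0\leq\operatorname{Re}z\leq1$. For $\operatorname{Re}z=0$, the Cauchy-Schwarz inequality gives
\[
|\phi(z)|\leq\|K_z\sqrt\rho\|_2\|\sqrt\rho L_z\|_2=\|K_zs\|_2\|sL_z\|_2=\|M\|_2^2 .
\]
For $\operatorname{Re}z=1$ it gives, in the same way, $|\phi(z)|\leq\|sK_z\|_2\|L_zs\|_2=\|M\|_2^2$. By the three-lines theorem, the harmonic function $\psi=\|M\|_2^2-\operatorname{Re}\phi$ is non-negative on the strip.

For real $\beta\in(0,1)$ we have $L_\beta=K_\beta^\dag$ and $\psi(\beta)=Q^\rho_\beta(K_\beta)$. Moreover, $K_\alpha=K$ and $K_{1/2}=a^\theta Ka^{-\theta}$.

The map $w(z)=\tan[\frac\pi2(z-\frac12)]$ sends the open strip conformally onto the unit disc. It satisfies $w(\frac12)=0$ and $(1-|w(\alpha)|)/(1+|w(\alpha)|)=\kappa_\alpha$. Harnack's inequality on the disc now gives $\kappa_\alpha\psi(\frac12)\leq\psi(\alpha)\leq\kappa_\alpha^{-1}\psi(\frac12)$.
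\end{proof}

The last lemma shows that the state $\omega_\rho$ of (\ref{omega}) retains a fixed fraction of the correlations of $\rho$, as measured by
\[
h(\rho)=1-\max_{\sigma_B}\big[\tr\sqrt\rho\,(s\otimes\sqrt{\sigma_B})\big]^2 .
\]

\begin{lemma}\label{hell}
If $a>0$, then $\varepsilon(\rho)^2\leq h(\rho)$, $h(\rho)\leq2h(\omega_\rho)$ and $2h(\rho)\leq F(\rho)$.
\end{lemma}

\begin{proof}
The first claim follows from the inequality $\frac14\|\rho-\sigma\|_1^2\leq1-\|\sqrt\rho\sqrt\sigma\|_1^2$ of Ref.~\cite{FvdG}, since $\|\sqrt\rho\sqrt\sigma\|_1\geq\tr\sqrt\rho\sqrt\sigma$.

The operator $Z=\tr_A[(s\otimes\id)\sqrt\rho]=\sum_m\tr(sE_m)G_m$ is positive, so $\max_{\sigma_B}\tr Z\sqrt{\sigma_B}=\|Z\|_2$. As $\sum_m\tr E_m^2=1$, we obtain
\[
h(\rho)=\sum_mn(E_m)^2,\qquad n(E)^2=\tr E^2-(\tr sE)^2 .
\]
Here $n(E)$ is the Hilbert-Schmidt distance from $E$ to the line $\mathbb Rs$, so $n$ is a seminorm. The same computation gives $h(\omega_\rho)=\sum_{m,\pm}n((E_m)_\pm)^2$. The second claim follows from $n(E)^2\leq2n(E_+)^2+2n(E_-)^2$.

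For the third claim, (\ref{F}) and $\sum_mE_m^2=s^2$ give
\[
F(\rho)=\sum_m\big[\tr s\,\tr(s^{-1}E_m^2)-(\tr E_m)^2\big].
\]
Work in an eigenbasis of $s$, whose eigenvalues satisfy $\sum_js_j^2=1$. For Hermitian $E$ with entries $e_{jk}$, Lagrange's identity gives
\begin{align*}
\tr s\,\tr(s^{-1}E^2)-(\tr E)^2&=\sum_{j<k}\Big[\frac{(s_ke_{jj}-s_je_{kk})^2}{s_js_k}+\tr s\,\Big(\frac1{s_j}+\frac1{s_k}\Big)|e_{jk}|^2\Big],\\
n(E)^2&=\sum_{j<k}\big[(s_ke_{jj}-s_je_{kk})^2+2|e_{jk}|^2\big].
\end{align*}
For $j\neq k$ we have $s_js_k\leq\frac12$ and $\tr s\,(s_j^{-1}+s_k^{-1})\geq4$. So the first expression is at least twice the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By continuity we may assume $a>0$. For $\alpha=\frac12$, Theorem~\ref{rep} and Lemma~\ref{hell} give $D_{1/2}\geq\gamma F\geq2\gamma\varepsilon^2$.

For general $\alpha$, write $\omega=\omega_\rho$. Equation (\ref{reduce}), applied to $X\mapsto KXK^\dag$, shows that $Q^\rho_{1/2}(K)\geq Q^\omega_{1/2}(K)$ for every $K$. The two states have the same marginal $a$, so two applications of Lemma~\ref{harnack} give
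\[
Q^\rho_\alpha(K)\geq\kappa_\alpha Q^\rho_{1/2}(a^\theta Ka^{-\theta})\geq\kappa_\alpha Q^\omega_{1/2}(a^\theta Ka^{-\theta})\geq\kappa_\alpha^2Q^\omega_\alpha(K).
\]
Let $\omega_C$ be the marginal of $\omega$ on the classical register. Summing over the Kraus operators and using Lemma~\ref{cq},
\[
D^T_\alpha(\rho|\Phi)\geq\kappa_\alpha^2\,\frac{2\sin(\pi\alpha)}\pi\,\gamma(\Phi)\,S(\omega\|a\otimes\omega_C).
\]
The standard inequality $S(\omega\|\sigma)\geq-2\ln\tr\sqrt\omega\sqrt\sigma$ and Lemma~\ref{hell} give
\[
S(\omega\|a\otimes\omega_C)\geq-\ln(1-h(\omega))\geq h(\omega)\geq\tfrac12\varepsilon(\rho)^2 .
\]
This proves (\ref{pinsker}).

(ii) A measurement on $B$ is a channel, so it does not increase $D^T_\alpha$ (Theorem 2(iii) of Ref.~\cite{Xu}, a consequence of Lieb's monotonicity). Apply Lemma~\ref{cq} to the measured state and take the supremum.

(iii) For $\lambda\in(0,1)$ and $\sigma=\sum_jp_j\proj j$, define
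\begin{align}
P_\lambda(\sigma,K)&=\sum_{p_j\neq p_k}\frac{(p_j-p_k)^2}{\lambda p_j+(1-\lambda)p_k}|\langle j|K|k\rangle|^2\nonumber\\
&=\max_Y\big\{2\operatorname{Re}\langle Y,[\sigma,K]\rangle-\langle Y,\lambda\sigma Y+(1-\lambda)Y\sigma\rangle\big\}.\label{var}
\end{align}
The second line follows by maximizing entry by entry. Restricting to operators of the form $Y\otimes\id$ shows that
\begin{equation}\label{gap}
\Delta_\lambda(K):=P_\lambda(\rho,K\otimes\id)-P_\lambda(a,K)\geq0 .
\end{equation}
We use the scalar identities
\begin{align*}
x^\alpha y^{1-\alpha}&=\frac{\sin(\pi\alpha)}\pi\int_0^1\frac{xy}{\lambda x+(1-\lambda)y}\,\lambda^{-\alpha}(1-\lambda)^{\alpha-1}d\lambda,\\
\frac{xy}{\lambda x+(1-\lambda)y}&=(1-\lambda)x+\lambda y-\lambda(1-\lambda)\frac{(x-y)^2}{\lambda x+(1-\lambda)y},
\end{align*}
with the fractions set to zero at $x=y=0$. Insert them into the spectral expansion of (\ref{DT}). The terms linear in $x$ and $y$ are the same for $\rho$ and $a$, so they cancel, leaving
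\[
D^T_\alpha(\rho|\Phi)=\frac{\sin(\pi\alpha)}\pi\int_0^1\lambda^{1-\alpha}(1-\lambda)^\alpha\sum_i\Delta_\lambda(K_i)\,d\lambda .
\]
The arithmetic-geometric mean inequality for the weights at $\alpha$ and $1-\alpha$ gives $D_\alpha\geq\sin(\pi\alpha)D_{1/2}$. Now use (\ref{sandwich}) and $F\geq2\varepsilon^2$. The latter extends from $a>0$ to all states by continuity.

(iv) Take the states (\ref{test}) for a pair with $\tau_\Phi(u,v)=\gamma(\Phi)$. By (\ref{testD}),
\[
D^T_\alpha(\rho_t|\Phi)=D_\alpha(\rho_t|\Phi)=2\alpha(1-\alpha)\gamma(\Phi)t^2+O(t^4).
\]
Since $\rho_t$ is classical, $J(\rho_t)$ equals its mutual information, which is $t^2/2+O(t^4)$.

It remains to show that $\varepsilon=\varepsilon(\rho_t)$ satisfies $\varepsilon/t\to\frac12$. Comparison with the product of the marginals gives $\varepsilon\leq t/2$. Let $Z_A=\proj u-\proj v$ and $Z_B=\proj0-\proj1$. In $\rho_t$, the observables $Z_A$, $Z_B$ and $Z_A\otimes Z_B$ have means $0$, $0$ and $t$. In a nearest product state each mean differs from these by at most $2\varepsilon$, and the third is the product of the first two. Hence $t\leq2\varepsilon+4\varepsilon^2$, which completes the proof.
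\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
We have $2\tau_\Phi(u,v)=\sum_i(|\langle u|K_i|v\rangle|^2+|\langle v|K_i|u\rangle|^2)$, so (a) and (b) are equivalent by compactness. Theorem~\ref{main}(i) shows that (a) implies (c).

If (b) fails for a pair $(u,v)$, the non-product state $\rho_1$ has $D^T_\alpha(\rho_1|\Phi)=0$. Both $\rho_1$ and its marginal are multiples of projections. On such states $I^f$ equals the WY skew information, because $m_f(x,0)=xf(0)$. Hence $D^f(\rho_1|\Phi)=0$ as well. Thus each of (c) and (d) implies (b).

\emph{(b) implies (d).} The function $t/f(t)$ is operator monotone, so $xy/m_f(x,y)$ is an operator mean. By Ref.~\cite{KA} it is an average of weighted harmonic means. Equivalently,
\[
\frac1{m_f(x,y)}=\int_{[0,1]}\frac{d\nu(\lambda)}{\lambda x+(1-\lambda)y}
\]
for a probability measure $\nu$. Since $m_f$ is symmetric, we may take $\nu$ invariant under $\lambda\mapsto1-\lambda$. By monotone convergence the formula persists when one argument is zero, and $f(0)>0$ then excludes atoms at $0$ and $1$. With $\Delta_\lambda$ as in (\ref{gap}), we have $\Delta_{1-\lambda}(K)=\Delta_\lambda(K^\dag)$. Therefore
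\[
D^f(\rho|\Phi)=\frac{f(0)}4\int\sum_i\big[\Delta_\lambda(K_i)+\Delta_\lambda(K_i^\dag)\big]d\nu(\lambda).
\]
Suppose that $D^f(\rho|\Phi)=0$ for a non-product state $\rho$. Then for some $\lambda\in(0,1)$ we have $\Delta_\lambda(K_i)=\Delta_\lambda(K_i^\dag)=0$ for all $i$.

Because $\rho$ is not a product, there is a Hermitian $N_0$ on $B$ such that $X_0=\tr_B[\rho(\id\otimes N_0)]$ is not a multiple of $a$. The matrix $X_0-ta$ is nonzero for every real $t$. It is positive semidefinite for $t\leq-\|N_0\|$ and negative semidefinite for $t\geq\|N_0\|$. By continuity there is a $t$ at which its extreme eigenvalues satisfy
\begin{equation}\label{balance}
\lambda x_{\max}+(1-\lambda)x_{\min}=0,
\end{equation}
and then $x_{\max}>0>x_{\min}$. For this $t$, put $N=N_0-t\id$ and $X=X_0-ta=\tr_B[\rho(\id\otimes N)]$. Let $u,v$ be unit eigenvectors of $X$ for $x_{\max},x_{\min}$. They are orthogonal.

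Given $K$, let $Y_0$ be a maximizer in (\ref{var}) for $P_\lambda(a,K)$. In (\ref{var}) for $P_\lambda(\rho,K\otimes\id)$, insert $Y=Y_0\otimes\id+\zeta Y_1$, where $Y_1=|u\rangle\langle v|\otimes N$ and $\zeta\in\mathbb C$. The cross terms in the quadratic part vanish, since (\ref{balance}) gives
\[
\tr_B[\lambda\rho Y_1+(1-\lambda)Y_1\rho]=\lambda X|u\rangle\langle v|+(1-\lambda)|u\rangle\langle v|X=0 .
\]
Also $\langle Y_1,[\rho,K\otimes\id]\rangle=\langle u|[X,K]|v\rangle$. Hence
\[
\Delta_\lambda(K)\geq2(x_{\max}-x_{\min})\operatorname{Re}\big(\bar\zeta\langle u|K|v\rangle\big)-O(|\zeta|^2).
\]
So $\Delta_\lambda(K)=0$ forces $\langle u|K|v\rangle=0$. Applying this to all $K_i$ and $K_i^\dag$ contradicts (b).

\emph{The number of Kraus operators.} Suppose there are $r$ of them. The lower bound is the classical dimension count for transitive spaces \cite{Azoff,DMR}. The conditions $\langle u|v\rangle=\langle u|K_i|v\rangle=\langle u|K_i^\dag|v\rangle=0$ are $2r+1$ linear equations for $|v\rangle\langle u|$. The rank-one matrices form a complex projective variety of dimension $2d-2$, so a solution exists if $2r+1\leq2d-2$. Thus (b) requires $r\geq d-1$.

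If $r=1$, the channel is unitary, and two orthogonal eigenvectors violate (b). Together with Example 1, this settles $d=2$.

Let $d\geq3$ and $r=d-1$. Parametrize channels by isometries $V=\sum_iK_i\otimes|i\rangle$ from $\mathbb C^d$ to $\mathbb C^d\otimes\mathbb C^r$. All sets below are semialgebraic, and all dimensions are real. Fix an orthonormal pair $(u,v)$. The orthonormal pair $(Vu,Vv)$ ranges over a manifold of dimension $4dr-4$. Given this pair, the rest of $V$ ranges over a manifold of fixed dimension.

The pair $(u,v)$ violates (b) exactly when $Vu\in v^\perp\otimes\mathbb C^r$ and $Vv\in u^\perp\otimes\mathbb C^r$. Pairs of unit vectors in these two spaces form a set of dimension $4(d-1)r-2$. If $Vu$ has a nonzero component in $\{u,v\}^\perp\otimes\mathbb C^r$, the condition $Vv\perp Vu$ lowers the dimension by $2$. Otherwise $Vu\in u\otimes\mathbb C^r$, which lowers it by $2(d-2)r\geq2$. So the isometries for which $(u,v)$ violates (b) have codimension at least $4r$.

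This condition depends only on the two orthogonal lines spanned by $u$ and $v$. Such pairs of lines form a manifold of dimension $4d-6$. The unfaithful isometries therefore have codimension at least $4r-(4d-6)=2$, and almost every isometry gives a faithful channel.
\end{proof}

\subsection{Proof of Corollaries 1-3}

\begin{proof}[Proof of Corollary \ref{vN}]
(i) We have $\tau_\Pi(u,v)=\sum_j|\langle e_j|u\rangle|^2|\langle e_j|v\rangle|^2$. If $\tau_\Pi(u,v)=\tau_{\Pi'}(u,v)=0$, then $u$ and $v$ have disjoint supports in each basis. The four support sizes then add up to at most $2d$.

On the other hand, a nonzero vector with $k$ nonzero coordinates in the first basis has at most $k-1$ zero coordinates in the second. Otherwise a $k\times k$ minor would vanish. (This is the argument of Ref.~\cite{Tao}.) So the four support sizes add up to at least $2d+2$, a contradiction.

Hence $\gamma(\frac12(\Pi+\Pi'))>0$, and Theorem~\ref{faith} applies by linearity in the channel. Finally, each minor is a real-analytic function on the connected unitary group and is nonzero at a suitable permutation matrix. It therefore vanishes only on a null set.

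(ii) The Haar average of $\Pi$ is the channel $\overline\Pi(X)=[X+(\tr X)\id]/(d+1)$. It has $\tau_{\overline\Pi}\equiv1/(d+1)$. It is self-adjoint, so $D^T_\alpha(\rho|\overline\Pi)=D_\alpha(\rho|\overline\Pi)$. A maximum is at least an average, so (\ref{sym}) gives both lower bounds.

For the upper bound, put $z_j=\langle u|e_j\rangle\langle e_j|v\rangle$. Then $\sum_jz_j=0$ and $\sum_j|z_j|\leq1$, so $|z_j|\leq\frac12$ for each $j$. Thus $\tau_\Pi=\sum_j|z_j|^2\leq\frac12$, and (\ref{sandwich}) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unit}]
The Haar average of the unitary channels is the self-adjoint channel $\mathcal T$, with $\tau_{\mathcal T}\equiv1/d$. The lower bounds follow from (\ref{sym}) as above. The upper bound follows from (\ref{sandwich}) and $\tau_{\mathcal U}\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
By Theorem~\ref{main}(i) and (iv), the infimum equals $2\gamma(\Phi)$. For a Haar-random unit vector $v$,
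\[
\mathbb E\,\langle v|\Phi(\proj v)|v\rangle=\frac{d+\sum_i|\tr K_i|^2}{d(d+1)}\geq\frac1{d+1}.
\]
Averaging also over unit vectors $u\perp v$ gives
\[
\gamma(\Phi)\leq\mathbb E\,\tau_\Phi(u,v)\leq\frac1{d-1}\Big(1-\frac1{d+1}\Big)=\frac d{d^2-1}.
\]
The map $\Phi_*$ is the uniform mixture of conjugations by the $d^2-1$ non-identity Weyl operators, so it is a channel. It has $\tau_{\Phi_*}\equiv d/(d^2-1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{WY} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA \textbf{49}, 910 (1963).
\bibitem{Lieb} E. H. Lieb, Adv. Math. \textbf{11}, 267 (1973).
\bibitem{LFO} S. Luo, S. Fu, and C. H. Oh, Phys. Rev. A \textbf{85}, 032117 (2012).
\bibitem{LLS} N. Li, S. Luo, and Y. Sun, Phys. Rev. A \textbf{105}, 032436 (2022).
\bibitem{Ren} R. Ren, Y. Luo, and Y. Li, Phys. Rev. A \textbf{110}, 022418 (2024).
\bibitem{Hansen} F. Hansen, Proc. Natl. Acad. Sci. USA \textbf{105}, 9909 (2008).
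\bibitem{Xu} C. Xu, T. Li, R. Ren, M.-J. Zhao, and S.-M. Fei, Quantifying nonclassical correlations relative to local channels, arXiv:2511.06753.
\bibitem{Ma} X. Ma, Q.-H. Zhang, and C. Xu, Quantum average correlations and complementarity relations via metric-adjusted skew information, arXiv:2604.23504; see also arXiv:2604.23501.
\bibitem{JR} A. Jen\v{c}ov\'a and M. B. Ruskai, Rev. Math. Phys. \textbf{22}, 1099 (2010).
\bibitem{HiaiEq} F. Hiai, Equality cases in monotonicity of quasi-entropies, Lieb's concavity and Ando's convexity, arXiv:2304.04361.
\bibitem{CV} E. A. Carlen and A. Vershynina, Recovery and the data processing inequality for quasi-entropies, arXiv:1710.08080.
\bibitem{Ver} A. Vershynina, On quantum quasi-relative entropy, arXiv:1810.00391.
\bibitem{Epstein} H. Epstein, Commun. Math. Phys. \textbf{31}, 317 (1973).
\bibitem{HiaiPos} F. Hiai, Concavity of certain matrix trace and norm functions, arXiv:1210.7524.
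\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{HT} C. Hirche and M. Tomamichel, Commun. Math. Phys. \textbf{405}, 208 (2024).
\bibitem{Yang} T.-H. Yang, Quantum data processing equality, arXiv:2609.33815.
\bibitem{HV} L. Henderson and V. Vedral, J. Phys. A \textbf{34}, 6899 (2001).
\bibitem{Azoff} E. A. Azoff, On finite rank operators and preannihilators, Mem. Amer. Math. Soc. \textbf{64}, no. 357 (1986).
\bibitem{DMR} K. R. Davidson, L. W. Marcoux, and H. Radjavi, Integral Equations Operator Theory \textbf{61}, 187 (2008).
\bibitem{FvdG} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{KA} F. Kubo and T. Ando, Math. Ann. \textbf{246}, 205 (1980).
\bibitem{Tao} T. Tao, Math. Res. Lett. \textbf{12}, 121 (2005).
\end{thebibliography}

\end{document}
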